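\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\title[Tjurina number and nodal tangent cones]{The Tjurina number of a surface singularity with nodal tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the minimal Tjurina number in every equisingularity class of isolated surface singularities in $\C^3$ whose tangent cone is a nodal curve. If this curve is irreducible, of degree $d$ and genus $\gamma$, the Tjurina number is constant in the class exactly when $2\gamma-2<d$. We also find the minimal Tjurina number of superisolated singularities of large multiplicity, whatever the singularities of the tangent cone.
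\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Oo=\C\{x,y,z\}$ define an isolated surface singularity. Its Tjurina number
\[
\tau=\dim_\C\frac{\Oo}{(F,F_x,F_y,F_z)}
\]
is the dimension of the base of its semiuniversal deformation. Unlike the Milnor number $\mu$, it usually changes inside an equisingularity class. This raises two problems: to compute the smallest value $\tau_{\min}$ of $\tau$ in a class, and to decide in which classes $\tau$ does not change at all.
\medskip

For plane branches, $\tau_{\min}$ was computed in \cite{AABM,GH}, and families of plane curves with constant Tjurina number were found in \cite{LP,AbH,AH}. Much less is known for surfaces. Wahl \cite{Wahl} proved that
\begin{equation}\label{wahl}
\mu-\tau\le 2p_g-\dim H^1(A,\C),
\end{equation}
where $A$ is the exceptional set of a resolution. For a general germ of multiplicity $d$, whose projectivized tangent cone is a smooth curve, this bound is attained and $\tau$ equals
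\[
\tau_d:=(d-1)^3-2\binom{d-1}{3}=\frac{(d-1)(d+1)(2d-3)}{3}.
\]
This is due to Wahl \cite[Example 4.7]{Wahl} and Eriksson, see \cite[Section 6.3]{HYYZ}. Recently, Hu, Yau, Yu and Zuo \cite{HYYZ} obtained the minimum of $\tau$ over all germs of a given multiplicity in any dimension.
\medskip

These results do not determine $\tau_{\min}$ once the tangent cone is singular. The first such classes are the superisolated singularities of Luengo \cite{Lu}. Their Milnor numbers are well understood \cite{Lu,Me}, but outside small multiplicities we know of no formula for their minimal Tjurina number. Nor do we know of earlier classes of surface singularities of arbitrarily large multiplicity in which $\tau$ is constant.
\medskip

In this paper we treat all germs whose tangent cone is a nodal curve $C$. Suppose that $C$ has degree $d$ and $r$ irreducible components. After one blow-up, the surface has a point of type $A_{k_p-1}$ at each node $p$ of $C$, and it is superisolated when all $k_p=1$. We prove (Theorem \ref{thm:min}) that in every such class
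\[
\tau_{\min}=\tau_d+r-1+\sum_p(k_p-1).
\]
Thus \eqref{wahl} is attained in all of them. Moreover (Theorem \ref{thm:const}), $\tau$ is constant in the class if every component of $C$, of degree $d_i$ and geometric genus $\gamma_i$, satisfies
\[
2\gamma_i-2<d_i,
\]
and for irreducible $C$ this condition is also necessary. In particular $\tau$ is constant whenever the components of $C$ are rational. For $d=3$ these are the hyperbolic singularities $T_{p,q,r}$, and there are such classes in every multiplicity.
\medskip

The proofs have two steps. In Section \ref{sec:polar} we write $\mu-\tau$ as the rank of a bilinear form, given by residues along the polar curve of $F$. In Section \ref{sec:regular} we compute its initial terms. A node $p$ enters with the weight $k_p/(d+k_p)$, which depends only on the class. That it is nonzero is a non-cancellation of initial coefficients, of the kind used for curves in \cite[Section 4]{AbH} and \cite[Proposition 3.6]{AH}. Here we also need its positivity. What remains is a pairing between the adjoint curves of $C$ of degrees $d-4$ and $d-3$, and we control it by degenerating $C$ to a union of lines.
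\medskip

The same degeneration applies to other tangent cones. In Theorem \ref{thm:sis} we show that $\tau_{\min}=\tau_d$ for superisolated singularities with $d\ge\sum_i(2\mu_i+3)$, where the $\mu_i$ are the Milnor numbers of the singular points of $C$. For arbitrary surface singularities both problems remain open, and we end by indicating where our results stop.

\section{Polar curves and residues}\label{sec:polar}

We write $\m$ for the maximal ideal of $\Oo$, $S=\C[x,y,z]$, and $S_j$ for the forms of degree $j$, with $S_j=0$ for $j<0$. Forms are evaluated at points of $\mathbb P^2$ by setting $x=1$. Throughout, $d\ge3$.

\subsection{The polar scheme of a plane curve}

Let $f\in S_d$ be reduced, $C=\{f=0\}\subset\mathbb P^2$ and $h=f_{yy}f_{zz}-f_{yz}^2$. We call the coordinates \emph{adapted} to $f$ if the line $x=0$ is transversal to $C$ and the critical points of $f(1,y,z)$ outside $C$ are nondegenerate. General coordinates are adapted, by generic smoothness of the gradient map of $f$.

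In adapted coordinates, $P=\{f_y=f_z=0\}$ is a complete intersection of length $(d-1)^2$ lying in the chart $x=1$. We write
\[
P=Z\sqcup P',
\]
where $Z$ is the subscheme supported on $\Sing C$. Thus $P'$ is reduced and $fh$ has no zero on it. Let $I_j\subset S_j$ be the space of forms vanishing on the scheme $Z$. We use three classical facts, see \cite[Chapter 5]{GrH} and \cite{EGH}.

\begin{enumerate}
\item[(R1)] A form vanishing on the scheme $P$ belongs to $(f_y,f_z)$.
\item[(R2)] Let $\Res_q(u)$ be the residue of $u\,dy\wedge dz/(f_yf_z)$ at $q\in P$. Then $(u,v)\mapsto\Res_q(uv)$ is a nondegenerate pairing on $\Oo_{P,q}$, and $\Res_q(u)=u(q)/h(q)$ at a reduced point. If $u\in S_{2d-5}$, then $\sum_{q\in P}\Res_q(u)=0$.
\item[(R3)] Suppose that $P$ is reduced and that $c\colon P\to\C$ satisfies $\sum_q c(q)g(q)=0$ for all $g\in S_j$. Then $c=u/h$ for some $u\in S_{2d-5-j}$.
\end{enumerate}

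If $C$ is nodal, then $P$ is reduced and $Z$ is the set of nodes.

\begin{lemma}\label{lem:nodal}
Let $C$ be nodal, with $\delta$ nodes and $r$ components, and let $\nu\colon\widetilde C\to C$ be its normalization.
\begin{enumerate}
\item The evaluation map $S_j\to\C^Z$ is onto for $j\ge d-2$.
\item $I_j\cong H^0(\widetilde C,\omega_{\widetilde C}(j-d+3))$ for $j<d$.
\item For any positive real numbers $w_p$, the bilinear form
\[
(a,b)\longmapsto\sum_{p\in Z}w_p\frac{a(p)b(p)}{h(p)}
\]
on $S_{d-3}$ has radical $I_{d-3}$ and rank $\delta-r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega_C=\Oo_C(d-3)$ and an exact sequence $0\to\nu_*\omega_{\widetilde C}\to\omega_C\to\Oo_Z\to0$. Twisting it gives (2). It also gives (1), since $H^1(\omega_{\widetilde C}(i))=0$ for $i\ge1$.

For (3), orient the dual graph $G$ of $C$. The section of $\omega_C$ defined by $a\in S_{d-3}$ has opposite residues $\pm c_p(a)$ on the two branches at $p$, and $c_p(a)^2=-a(p)^2/h(p)$. By the residue theorem and the existence of differentials of the third kind, $a\mapsto(c_p(a))_p$ maps $S_{d-3}$ onto the cycle space $H_1(G,\C)\subset\C^Z$, with kernel $I_{d-3}$. Our form is the pull-back of $-\sum_p w_pc_pc'_p$. The latter is negative definite on $H_1(G,\mathbb R)$, hence nondegenerate on $H_1(G,\C)$. Finally, $\dim H_1(G,\C)=\delta-r+1$.
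\end{proof}

We also need two results on families of nodal curves, see \cite{Ha}. By Severi, any set of nodes of a nodal curve can be smoothed while the others are kept. If we start from $d$ general lines, view the smoothed nodes as edges of a graph on the set of lines. A connected component with $d_i$ vertices and $d_i-1+\gamma_i$ edges then gives an irreducible component of degree $d_i$ and genus $\gamma_i$. By Harris, the irreducible nodal curves of given degree and genus form an irreducible variety. Hence any two nodal curves with the same list of pairs $(d_i,\gamma_i)$ are joined by a path of nodal curves with a constant number of nodes.

\subsection{The polar curve of a surface singularity}

From now on we write a germ of multiplicity $d$ as
\[
F=f+g+\text{(terms of degree at least $d+2$)},\qquad f\in S_d,\ g\in S_{d+1},
\]
and we call $C=\{f=0\}$ its tangent cone. Assume that $C$ is nodal and that the coordinates are adapted to $f$. The ring $B=\Oo/(F_y,F_z)$ of the polar curve is free of rank $(d-1)^2$ over $\C\{x\}$, because $f(0,y,z)$ is squarefree.

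Write $F(x,xu,xv)=x^d\Phi(x,u,v)$. By the implicit function theorem, each $q\in P$ extends to a nondegenerate critical point $(u_q(x),v_q(x))$ of $\Phi(x,\cdot,\cdot)$. This gives $(d-1)^2$ distinct branches
\[
\Gamma_q(x)=(x,xu_q(x),xv_q(x))
\]
of the polar curve. So $B$ is reduced and embeds in $\prod_{q\in P}\C\{x\}$. Put $\phi_q=F\circ\Gamma_q$ and $H=F_{yy}F_{zz}-F_{yz}^2$. Then
\begin{equation}\label{branch}
\begin{gathered}
\phi_q=x^d\bigl(f(q)+g(q)x+O(x^2)\bigr),\qquad F_x\circ\Gamma_q=\phi_q',\\
H\circ\Gamma_q=x^{2d-4}\bigl(h(q)+O(x)\bigr).
\end{gathered}
\end{equation}
The singularity is isolated if and only if no $\phi_q$ vanishes identically, and we assume this. For $p\in Z$ define $k_p\ge1$ by $\ord\phi_p=d+k_p$. By the Morse lemma with parameters, the strict transform $\Phi=0$ is of type $A_{k_p-1}$ at $p$, where $A_0$ means smooth. So $k=(k_p)$ does not depend on the coordinates, and we call it the \emph{type} of $F$. As in \cite{Te}, the Milnor number is read on the polar curve:
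\begin{equation}\label{milnor}
\mu=\dim B/F_xB=\sum_{q\in P}\ord\phi_q'=(d-1)^3+\sum_{p\in Z}k_p.
\end{equation}

\begin{lemma}\label{lem:type}
Let $k_p\ge1$ be integers, and let $g\in S_{d+1}$ vanish at a node $p$ if and only if $k_p\ge2$. Then there is a germ $f+g+\cdots$ of type $k$.
\end{lemma}

\begin{proof}
Adding a form $g_j\in S_{d+j}$ to $F$ changes $\phi_p$ by $g_j(p)x^{d+j}+O(x^{d+j+1})$. By Lemma \ref{lem:nodal}(1), the values $g_j(p)$ are arbitrary. We choose $g_2,g_3,\dots$ in turn, so that the coefficient of $x^{d+j}$ in $\phi_p$ is zero for $j<k_p$ and nonzero for $j=k_p$.
\end{proof}

\begin{defin}
Two germs with nodal tangent cones are \emph{equisingular} if their tangent cones are joined by a path of nodal curves, with a constant number of nodes, that carries one type to the other.
\end{defin}

\begin{rem}
Locally these classes are the $\mu$-constant strata. Indeed, the choices in the proof of Lemma \ref{lem:type} form connected sets, so equisingular germs are joined by a $\mu$-constant path. Conversely, the multiplicity is constant in a $\mu$-constant family \cite{FP}. In a small deformation of this kind the tangent cone stays nodal, nodes can only disappear and the $k_p$ can only drop. By \eqref{milnor}, neither happens.
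\end{rem}

The next formula is local duality, applied to the multiplication by $F$ in the Milnor algebra. Put
\[
\eta_q=x-d\,\frac{\phi_q}{\phi_q'},\qquad
Q(a,b)=\sum_{q\in P}\Res_{x=0}\ \eta_q\cdot\Bigl(\frac{ab}{H}\circ\Gamma_q\Bigr)dx\quad(a,b\in\Oo).
\]

\begin{theorem}\label{thm:rank}
The symmetric bilinear form $Q$ has rank $\mu-\tau$.
\end{theorem}

\begin{proof}
Since $B$ is a complete intersection over $\C\{x\}$, its dual module for the trace form is $H^{-1}B$, see \cite{SS}. Equivalently, an element $u$ of the total ring of fractions of $B$ lies in $B$ if and only if $\sum_q\Res_{x=0}(ub/H)\,dx=0$ for all $b\in B$. By \eqref{branch}, the element $\eta=(\eta_q)$ is $x-dF/F_x$. So $a$ is in the radical of $Q$ if and only if $\eta a\in B$, that is, $Fa\in F_xB$. The quotient of $\Oo$ by the radical is therefore isomorphic to the ideal generated by $F$ in $\Oo/(F_x,F_y,F_z)$, which has dimension $\mu-\tau$.
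\end{proof}

\section{Regular forms}\label{sec:regular}

We now compute $Q$ on initial forms. The result involves the following pairing, which makes sense for any reduced curve in adapted coordinates.

\begin{defin}
For $g\in S_{d+1}$, define $\beta_g\colon I_{d-4}\times I_{d-3}\to\C$ by
\[
\beta_g(a,b)=\sum_{q\in P'}\frac{g(q)\,a(q)\,b(q)}{f(q)\,h(q)}.
\]
We say that $g$ is \emph{regular} if $\beta_g(a,\cdot)\ne0$ for every nonzero $a\in I_{d-4}$.
\end{defin}

Regularity is an open condition on $g$. It holds for every $g$ if $I_{d-4}=0$.

\begin{lemma}\label{lem:initial}
Let $F$ have nodal tangent cone. Let $a\in\m^i$ and $b\in\m^j$ have homogeneous parts $a_i$ and $b_j$ in degrees $i$ and $j$.
\begin{enumerate}
\item If $i+j\ge2d-5$, then $Q(a,b)=0$.
\item If $i+j=2d-6$, then
\[
Q(a,b)=\sum_{p\in Z}\frac{k_p}{d+k_p}\cdot\frac{a_i(p)b_j(p)}{h(p)}.
\]
\item If $i+j=2d-7$, $a_i\in I_i$ and $b_j\in I_j$, then
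\[
Q(a,b)=\frac1d\sum_{q\in P'}\frac{g(q)a_i(q)b_j(q)}{f(q)h(q)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in Z$ we have $x\phi_p'/\phi_p=d+k_p+O(x)$. For $q\in P'$, \eqref{branch} gives $x\phi_q'/\phi_q=d+xg(q)/f(q)+O(x^2)$. Hence
\[
\eta_p=\frac{k_p}{d+k_p}\,x+O(x^2),\qquad
\eta_q=\frac{g(q)}{d\,f(q)}\,x^2+O(x^3).
\]
Moreover $a\circ\Gamma_q=x^i(a_i(q)+O(x))$ for all $q\in P$, and likewise for $b$. So the integrand defining $Q$ has order at least $i+j-2d+5$ on the branches indexed by $Z$, and at least $i+j-2d+6$ on those indexed by $P'$. This proves (1) and (2). In case (3), both $a$ and $b$ vanish to one more order on each branch indexed by $Z$, so only $P'$ contributes.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $F=f+g+\cdots$ have an isolated singularity and a nodal tangent cone with $\delta$ nodes and $r$ components. Then
\begin{equation}\label{bound}
\mu-\tau\le2\binom{d-1}{3}+\delta-r+1,
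\end{equation}
with equality if and only if $g$ is regular.
\end{theorem}

\begin{proof}
Decompose $\Oo=U_1\oplus U_2\oplus W$ as a vector space. Here $U_1$ consists of the polynomials of degree at most $d-4$, $U_2$ is a complement of $I_{d-3}$ in $S_{d-3}$, and $W=I_{d-3}\oplus\m^{d-2}$. We have $\dim U_1=\binom{d-1}{3}$. By Lemma \ref{lem:initial}(2) and Lemma \ref{lem:nodal}(3), $Q$ is nondegenerate on $U_2$ and $\dim U_2=\delta-r+1$. By Lemma \ref{lem:initial}(1) and (2), $Q(W,U_2\oplus W)=0$.

Let $\rho\le\dim U_1$ be the rank of $Q$ on $U_1\times W$. The image of $W$ in the dual of $\Oo$ has dimension $\rho$, so
\[
\rank Q\le\dim U_1+\dim U_2+\rho.
\]
With Theorem \ref{thm:rank} this proves \eqref{bound}, and shows that equality requires $\rho=\dim U_1$. Conversely, if $\rho=\dim U_1$, choose $W_1\subset W$ in duality with $U_1$. The matrix of $Q$ on $U_1\oplus U_2\oplus W_1$ is block antitriangular with invertible antidiagonal blocks, so equality holds. It remains to prove that $\rho=\dim U_1$ if and only if $g$ is regular.

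If $g$ is not regular, take a nonzero $a\in I_{d-4}$ with $\beta_g(a,\cdot)=0$. Then $Q(a,\m^{d-2})=0$ and $Q(a,I_{d-3})=0$, by Lemma \ref{lem:initial}(2) and (3). Hence $\rho<\dim U_1$.

Suppose that $g$ is regular. Let $a\in U_1$ be nonzero, with initial form $a_i$, so that $i\le d-4$. We look for an element of $W$ that is not orthogonal to $a$. If $a_i(p)\ne0$ for some node $p$, Lemma \ref{lem:nodal}(1) gives $b\in S_{2d-6-i}\subset W$ that vanishes at all nodes except $p$, and then $Q(a,b)\ne0$. Otherwise $x^{d-4-i}a_i$ is a nonzero element of $I_{d-4}$. Choose $b\in I_{d-3}$ with $\beta_g(x^{d-4-i}a_i,b)\ne0$. Then $x^{d-4-i}b\in W$, and $Q(a,x^{d-4-i}b)\ne0$ by Lemma \ref{lem:initial}(3).
\end{proof}

\begin{rem}
For these germs $p_g=\binom d3$ and $\dim H^1(A,\C)=2\binom{d-1}{2}-(\delta-r+1)$. So \eqref{bound} is a case of Wahl's inequality \eqref{wahl}. The new part of Theorem \ref{thm:criterion} is the condition for equality.
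\end{rem}

\subsection{Smoothings of line arrangements}

Let $C_0=\{f_0=0\}$ be a union of $d$ distinct lines $\ell_i=0$, and let $E$ be a set of nodes of $C_0$. A \emph{smoothing along $E$} is a holomorphic family of curves $C_t=\{f_t=0\}$ with the following property. For small $t\ne0$, the curve $C_t$ is smooth near $E$, and near every other singular point of $C_0$ it has a singular point with the same Milnor number.

Take coordinates adapted to $f_0$. They are adapted to $f_t$ for small $t$, and we add an index $t$ to the objects attached to $f_t$. Near each $p\in\Sing C_0$ the scheme $P_t$ has exactly one point $p(t)$. For $p\in E$ and $t\ne0$ this point lies in $P'_t$, and $(f_th_t)(p(t))\to0$. At the other points of $P'_t$, the function $f_th_t$ stays away from zero. Therefore, for bounded $g,a,b$,
\begin{equation}\label{limit}
\beta_{t,g}(a,b)=\sum_{p\in E}\frac{g\,a\,b}{f_t\,h_t}\bigl(p(t)\bigr)+O(1)\qquad(t\to0).
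\end{equation}

\begin{lemma}\label{lem:lines}
In a smoothing along $E$ the following hold.
\begin{enumerate}
\item For small $t$, any bounded values at the points $p(t)$, $p\in\Sing C_0$, are taken by a form $g_t\in S_{d+1}$ that is bounded independently of $t$.
\item Let $j\le d-3$, and let $a_t\in I_{t,j}$ converge to $a_0\ne0$ along a sequence of nonzero $t\to0$. Then $a_0(p)\ne0$ for some $p\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the $\ell_i$ with $\ell_i(p)\ne0$ vanishes at every singular point of $C_0$ except $p$. So evaluation on $\Sing C_0$ is onto in degree $d+1$, and (1) follows by continuity.

For (2), the family $P_t$ is flat, so $a_0$ vanishes on $Z_0$ away from $E$. Suppose that it also vanishes on $E$. Then it has order at least $m_p-1$ at each point $p$ of multiplicity $m_p$ of $C_0$. On each line these numbers add up to $d-1>j$. So all $d$ lines divide $a_0$, which is impossible.
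\end{proof}

\begin{lemma}\label{lem:regular}
In a smoothing along $E$, there are arbitrarily small $t\ne0$ for which $C_t$ has a regular form vanishing at all its singular points.
\end{lemma}

\begin{proof}
Choose a sequence of nonzero $t\to0$ along which $I_{t,d-4}$ converges to a subspace $V\subset S_{d-4}$ of the same dimension. If $V=0$, take $g=0$. Otherwise, by Lemma \ref{lem:lines}(2), there is $E_0\subset E$ such that evaluation is an isomorphism $V\to\C^{E_0}$. Put $\varepsilon_t=\max_{p\in E_0}|(f_th_t)(p(t))|$. By Lemma \ref{lem:lines}(1), there are bounded forms $g_t$ with
\[
g_t(p(t))=\frac{(f_th_t)(p(t))}{\varepsilon_t}\quad(p\in E_0),\qquad
g_t(p(t))=0\quad(p\in\Sing C_0\setminus E_0).
\]
By \eqref{limit}, the bilinear forms $(a,a')\mapsto\varepsilon_t\,\beta_{t,g_t}(a,xa')$ on $I_{t,d-4}$ converge to $\sum_{p\in E_0}a(p)a'(p)$, which is nondegenerate on $V$. Hence $g_t$ is regular for small $t$ in the sequence.
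\end{proof}

The last lemma of this section will produce forms that are not regular.

\begin{lemma}\label{lem:special}
Let $\gamma\le\binom{d-1}{2}$ satisfy $2\gamma-2\ge d$. There are an irreducible nodal curve of degree $d$ and genus $\gamma$, and a nonzero $a\in I_{d-4}$, such that the map
\[
I_{d+1}\longrightarrow I_{d-3}^{\,*},\qquad g\longmapsto\beta_g(a,\cdot)
\]
is onto.
\end{lemma}

\begin{proof}
We must find a curve and a form $a$ for which
\begin{equation}\label{star}
b\in I_{d-3}\ \text{ and }\ \beta_g(a,b)=0\ \text{ for all }g\in I_{d+1}
\end{equation}
force $b=0$.

We first show that any nonzero $a\in I_{d-4}$ works if the curve is irreducible and $I_{d-5}=0$. Assume \eqref{star}. The functional $g\mapsto\beta_g(a,b)$ on $S_{d+1}$ is then a combination of evaluations at the nodes. By (R3) there is $u\in S_{d-6}$ with $ab=uf$ on $P'$. Both sides vanish on $Z$, so by (R1)
\[
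xab-uf=vf_y+wf_z,\qquad v,w\in S_{d-5}.
\]
At a node the left side has order at least two, while $f_y$ and $f_z$ are local coordinates. Hence $v,w\in I_{d-5}=0$. So the irreducible form $f$ divides $xab$, and $b=0$. We now distinguish three ranges of $\gamma$.

\emph{Case $\gamma\le d-2$.} Let $X$ be a general curve of genus $\gamma$, and $D$ a general effective divisor on $X$ of degree $e=2\gamma-2-d$, so that $0\le e\le\gamma-4$. By the Brill--Noether theorem \cite[Chapter V]{ACGH}, the effective divisors of degree $e+2$ that move in a pencil form a set of dimension at most $2e+3-\gamma<e$. None of them contains $D$, so $K_X-D$ is very ample. A general projection of the embedded curve to $\mathbb P^2$ is nodal of degree $d$. By Lemma \ref{lem:nodal}(2), $I_{d-4}=H^0(D)\ne0$. Also $I_{d-5}=0$, because $2\gamma-2<2d$.

In the other two cases we smooth $d$ general lines along a set $E$ of $d-1+\gamma$ nodes. Let $N$ be the set of the $\binom{d-3}{2}$ nodes of $\ell_4\cdots\ell_d=0$, and $N^c$ the set of the other $3d-6$ nodes.

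\emph{Case $d-1\le\gamma\le2d-5$.} Choose $E\subset N^c$ containing all nodes on the first line. Then $C_t$ is irreducible of genus $\gamma$. No nonzero form of degree $d-5$ vanishes on $N$, since each of the last $d-3$ lines contains $d-4$ points of $N$. So $I_{t,d-5}=0$ for small $t\neq0$. The curve $C_t$ has $\binom{d-1}{2}-\gamma<\dim S_{d-4}$ nodes, so $I_{t,d-4}\ne0$.

\emph{Case $\gamma>2d-5$.} Choose $E\supset N^c$. Again $C_t$ is irreducible of genus $\gamma$. For a set $T$ of four lines, the form $a_T=\prod_{i\notin T}\ell_i$ is nonzero at the six nodes formed by $T$ and vanishes at the other nodes. Every node of $E$ is formed by two lines of some $T=\{1,2,i,j\}$ whose six nodes lie in $E$. So a general combination $a_0$ of these $a_T$ vanishes at the nodes outside $E$ and at no node of $E$. The nodes outside $E$ lie in $N$, so they impose independent conditions on $S_{d-4}$. Hence $a_0$ extends to a continuous family $a_t\in I_{t,d-4}$.

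Suppose that \eqref{star} holds for $a_t$ and some $b_t\ne0$, along a sequence of nonzero $t\to0$. We may assume that $b_t\to b_0\ne0$. By Lemma \ref{lem:lines}(2), $b_0(p)\ne0$ for some $p\in E$. By Lemma \ref{lem:lines}(1), there are bounded forms $g_t$ equal to $1$ at $p(t)$ and to $0$ at $p'(t)$ for every other node $p'$. Then $g_t\in I_{t,d+1}$, and $\beta_{t,g_t}(a_t,b_t)\to\infty$ by \eqref{limit}. This is a contradiction.
\end{proof}

\section{The Tjurina number in an equisingularity class}\label{sec:main}

The criterion of Theorem \ref{thm:criterion} involves only the terms of degrees $d$ and $d+1$ of $F$. Combining it with the forms constructed in Section \ref{sec:regular}, we obtain our main results.

\begin{theorem}\label{thm:min}
Consider an equisingularity class of germs of type $k$ whose tangent cone is a nodal curve of degree $d\ge3$ with $r$ components. The minimal Tjurina number in this class is
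\[
\tau_{\min}=\tau_d+r-1+\sum_p(k_p-1).
\]
\end{theorem}

\begin{proof}
By \eqref{milnor} and Theorem \ref{thm:criterion}, the right side is a lower bound, and it is attained by any germ in the class for which $g$ is regular.

By Severi's theorem, there is a smoothing $C_t$ of $d$ general lines whose components have the same degrees and genera as those of the given tangent cone. Take $t$ and a regular form $g$ as in Lemma \ref{lem:regular}. By Harris's theorem, we can carry the type $k$ along a path to the nodes of $C_t$. By Lemma \ref{lem:nodal}(1), we can perturb $g$ so that it vanishes exactly at the nodes with $k_p\ge2$, and a small perturbation is still regular. Lemma \ref{lem:type} completes $f_t+g$ to a germ in the class.
\end{proof}

\begin{theorem}\label{thm:const}
Consider a class as in Theorem \ref{thm:min}. Let $d_i$ and $\gamma_i$ be the degrees and the geometric genera of the components of the tangent cone.
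\begin{enumerate}
\item If $2\gamma_i-2<d_i$ for all $i$, then $\tau=\tau_{\min}$ for every germ in the class.
\item If the tangent cone is irreducible of genus $\gamma$, then $\tau$ is constant in the class if and only if $2\gamma-2<d$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the line bundle $\omega_{\widetilde C}(-1)$ has negative degree on every component. By Lemma \ref{lem:nodal}(2), $I_{d-4}=0$. So every $g$ is regular, and Theorem \ref{thm:criterion} applies.

For (2), it remains to treat the case $2\gamma-2\ge d$. Take the curve $f=0$ and the form $a$ of Lemma \ref{lem:special}, and carry the type $k$ to this curve. Choose $g_0\in S_{d+1}$ vanishing exactly at the nodes with $k_p\ge2$. There is $g_1\in I_{d+1}$ with $\beta_{g_1}(a,\cdot)=\beta_{g_0}(a,\cdot)$. The form $g=g_0-g_1$ is not regular, and it has the same values as $g_0$ at the nodes. By Lemma \ref{lem:type} and Theorem \ref{thm:criterion}, the class contains a germ $f+g+\cdots$ with $\tau>\tau_{\min}$.
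\end{proof}

\begin{ex}
Let $\ell_1\cdots\ell_d=0$ be $d$ lines, no three of them concurrent. Every isolated singularity $\ell_1\cdots\ell_d+G$ with $G\in\m^{d+1}$ satisfies
\[
\mu-\tau=2\binom{d-1}{3}+\binom{d-1}{2}.
\]
For $d=3$ this is the known equality $\mu-\tau=1$ for $xyz+x^p+y^q+z^r$ with $p,q,r\ge4$. For $d=4$, every isolated singularity $xyz(x+y+z)+G$ has $\mu-\tau=5$. These classes have arbitrarily many moduli, since for $d\ge4$ the tangent cones alone have $2d-8$.
\end{ex}

\begin{ex}
Every superisolated singularity whose tangent cone is an irreducible rational nodal curve has $\mu=(d-1)^3+\binom{d-1}{2}$ and $\tau=\tau_d$. Thus $\mu/\tau$ is constant on each of these classes, and as $d$ grows it tends to the bound $3/2$ proposed in \cite{Alm}.
\end{ex}

\subsection{Superisolated singularities}

We now allow any reduced tangent cone $C$. The germ $F=f+g+\cdots$ is \emph{superisolated} if $g$ has no zero on $\Sing C$. In this case $\mu=(d-1)^3+\sum_i\mu_i$, where the $\mu_i$ are the Milnor numbers of the singular points of $C$, see \cite{Lu,Me}. We consider relations
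\begin{equation}\label{syz}
ga=\xi_1f_x+\xi_2f_y+\xi_3f_z,\qquad a\in S_{d-4},\quad \xi_1,\xi_2,\xi_3\in S_{d-2}.
\end{equation}
The inequality in the next lemma is known \cite{Wahl,HYYZ}. We recall its proof to identify the case of equality.

\begin{lemma}\label{lem:count}
Every isolated singularity of multiplicity $d$ has $\tau\ge\tau_d$. Equality holds if $F$ is superisolated and \eqref{syz} has only the trivial solution.
\end{lemma}

\begin{proof}
The Tjurina ideal is generated by $F_x,F_y,F_z\in\m^{d-1}$ and by
\[
xF_x+yF_y+zF_z-dF=g+\cdots\in\m^{d+1}.
\]
So, modulo $\m^{2d-2}$, it is the image of a linear map
\begin{equation}\label{map}
(\Oo/\m^{d-1})^3\oplus\Oo/\m^{d-3}\longrightarrow\Oo/\m^{2d-2}.
\end{equation}
Hence $\tau\ge\binom{2d}{3}-3\binom{d+1}{3}-\binom{d-1}{3}=\tau_d$.

Under the second hypothesis, put $K=(f_x,f_y,f_z,g)$. This ideal is contained in the ideal of initial forms of the Tjurina ideal, so $\tau\le\dim S/K$. Its generators have no relation in degree $2d-3$, hence none in lower degree. So the part of $S/K$ of degree at most $2d-3$ has dimension $\tau_d$. It remains to prove that $K_{2d-2}=S_{2d-2}$.

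Take adapted coordinates. The forms $f_x$ and $g$ have no common zero on $P$. After adding a multiple of $f_x$ to $g$, we may therefore assume that $R=S/(f_y,f_z,g)$ is an Artinian complete intersection. Its socle degree is $3d-4$. By hypothesis, $f_x\colon R_{d-2}\to R_{2d-3}$ is injective. Its transpose $f_x\colon R_{d-1}\to R_{2d-2}$ is then onto, as required.
\end{proof}

\begin{lemma}\label{lem:nosyz}
In adapted coordinates, suppose that $f$ vanishes on the scheme $Z$ and that $S_{d-3}\to\Oo_Z$ is onto. If $g$ is regular and has no zero on $\Sing C$, then \eqref{syz} has only the trivial solution.
\end{lemma}

\begin{proof}
By Euler's identity, $f_x=d\cdot f$ on $P$. So the right side of \eqref{syz} vanishes on $Z$, and $a\in I_{d-4}$. For $b\in I_{d-3}$, (R2) gives
\[
\beta_g(a,b)=d\sum_{q\in P'}\Res_q(\xi_1b)=-d\sum_{p\in Z}\Res_p(\xi_1b)=0.
\]
Since $g$ is regular, $a=0$. Then $\xi_1$ vanishes on $P'$, so $\sum_{p\in Z}\Res_p(\xi_1b)=0$ for all $b\in S_{d-3}$. By the surjectivity of $S_{d-3}\to\Oo_Z$ and by (R2), $\xi_1$ vanishes on $Z$ as well. Its degree is less than $d-1$, so $\xi_1=0$ by (R1). Finally $\xi_2=\xi_3=0$, because $f_y$ and $f_z$ are coprime.
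\end{proof}

\begin{theorem}\label{thm:sis}
Let $F$ be superisolated of multiplicity $d\ge3$. Let $\mu_1,\dots,\mu_s$ be the Milnor numbers of the singular points of its tangent cone, and assume that
\[
d\ge\sum_{i=1}^s(2\mu_i+3).
\]
Then $F$ has arbitrarily small $\mu$-constant deformations with $\tau=\tau_d$, and this is the minimal Tjurina number in any $\mu$-constant family containing $F$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma \ref{lem:count}, since $\mu$-constant families have constant multiplicity \cite{FP}. Let $p_1,\dots,p_s$ be the singular points of $C$, and put $m_i=\mu_i+2$, so that $d\ge\sum_i(2m_i-1)$.

Let $f_0$ be the product of $m_i$ general lines through each $p_i$ and of $d-\sum_i m_i$ further general lines. Apart from the $p_i$, the singular points of $C_0$ are nodes, and we call their set $E$. Let $f_1$ be a product of $d$ lines that avoid $E$, with $2m_i-1$ of them through each $p_i$. Put $f_t=f_0+tf_1$, and take coordinates adapted to $f_0$.

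In suitable local coordinates at $p_i$, the function $f_0(1,y,z)$ is a squarefree binary form of degree $m_i$. So its Jacobian ideal $J_i$ contains $f_0$ and $\m_{p_i}^{2m_i-3}$. The function $f_1$ and its first derivatives lie in $\m_{p_i}J_i$. By Nakayama's lemma, the Jacobian ideal of $f_t(1,y,z)$ at $p_i$ is again $J_i$, and it contains $f_t$. Since $f_1$ has no zero on $E$, the family is a smoothing along $E$. For small $t\neq0$, the scheme $Z_t$ is defined by the $J_i$.

Points with multiplicities $n_i$ impose independent conditions on forms of degree at least $\sum_i n_i-1$. Taking $n_i=2m_i-3$, we see that $S_{d-3}\to\Oo_{Z_t}$ is onto. Lemma \ref{lem:regular} gives a value of $t$ and a regular form $g_*$. After a small perturbation, $g_*$ has no zero on $\Sing C_t$. By Lemma \ref{lem:nosyz}, equation \eqref{syz} has only the trivial solution for the pair $(f_t,g_*)$.

Let $L\subset S_d$ be spanned by $f$ and by the forms with multiplicity at least $m_i$ at each $p_i$. The pairs in $L\times S_{d+1}$ for which \eqref{syz} has only the trivial solution form a Zariski open set. It is nonempty, because $f_t\in L$. A general $f'\in L$ is smooth outside the $p_i$, by Bertini's theorem. At $p_i$ it agrees with a nonzero multiple of $f$ modulo $\m_{p_i}^{\mu_i+2}$, so it has the same singularity as $f$, by finite determinacy \cite[Corollary I.2.24]{GLS}. Thus moving $(f,g)$ along a general line in $L\times S_{d+1}$ gives a deformation of $F$ through superisolated singularities with the same Milnor number. By Lemma \ref{lem:count}, its general member has $\tau=\tau_d$.
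\end{proof}

\subsection{Remarks on other tangent cones}

We have proved the necessity in Theorem \ref{thm:const} only for irreducible tangent cones. In the reducible case, Theorem \ref{thm:criterion} still decides whether a given germ has minimal Tjurina number, but we have not determined all the classes in which every germ does.
\medskip

Some hypothesis on the degree is needed in Theorem \ref{thm:sis}. Let $\sigma$ be the dimension of the space of solutions of \eqref{syz} with $a=0$. These solutions lie in the kernel of \eqref{map}, so $\tau\ge\tau_d+\sigma$ for all choices of higher order terms.

\begin{ex}
The irreducible curve $f=y^{d-1}z-x^d$ satisfies $yf_y=(d-1)zf_z$. Hence $\sigma\ge\binom{d-1}{2}$, and no germ with this tangent cone has $\tau=\tau_d$.
\end{ex}

We do not know whether such relations are the only obstruction.

\begin{question}
Let $F$ be superisolated with $\sigma=0$. Does $F$ have a $\mu$-constant deformation with $\tau=\tau_d$?
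\end{question}

\begin{thebibliography}{99}

\bibitem{AbH} M. O. R. de Abreu and M. E. Hernandes, \emph{On the analytic invariants and semiroots of plane branches}, J. Algebra \textbf{598} (2022), 284--307.

\bibitem{AABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco and A. Melle-Hern\'andez, \emph{The minimal Tjurina number of irreducible germs of plane curve singularities}, Indiana Univ. Math. J. \textbf{70} (2021), 1211--1220.

\bibitem{Alm} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. \textbf{295} (2022), 1254--1263.

\bibitem{AH} P. Almir\'on and M. E. Hernandes, \emph{The Tjurina number of a plane curve with two branches and high intersection multiplicity}, arXiv preprint, 2025.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

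\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe\l ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3693--3707.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem{GrH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Ha} J. Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.

\bibitem{HYYZ} C. Hu, S. S.-T. Yau, L. Yu and H. Zuo, \emph{Sharp minima of higher Milnor and Tjurina numbers of isolated singularities}, arXiv:2611.12289.

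\bibitem{Lu} I. Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. \textbf{90} (1987), 139--152.

\bibitem{LP} I. Luengo and G. Pfister, \emph{Normal forms and moduli spaces of curve singularities with semigroup $\langle2p,2q,2pq+d\rangle$}, Compositio Math. \textbf{76} (1990), 247--264.

\bibitem{Me} A. Melle-Hern\'andez, \emph{Milnor numbers for surface singularities}, Israel J. Math. \textbf{115} (2000), 29--50.

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{Te} B. Teissier, \emph{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math. \textbf{40} (1977), 267--292.

\bibitem{Wahl} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

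\end{thebibliography}

\end{document}
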